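# Model Checking Sound Deterministic Negotiations in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza and Desel showed that the input/output behaviour of a sound deterministic negotiation can be summarized in polynomial time. We show that its temporal behaviour can also be analyzed without state explosion. The behaviour seen at $k$ atoms is described by an automaton with at most $2^k$ states, whatever the number of agents. This gives LTL model checking in time exponential in the formula and polynomial in the negotiation. Every fixed next-free CTL\* formula, interpreted over terminating runs, can be checked in polynomial time too, but here the exponent must depend on the formula unless FPT = W[1]. Finally, optimal partial-order reduction of a negotiation of size $s$ leaves $s^{\Theta(\log s)}$ states in the worst case. The algorithms apply to all sound free-choice workflow nets.

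## 1 Introduction

Negotiations were proposed by Esparza and Desel [11] as a model of concurrency whose basic action, the *atom*, is a meeting of several agents who jointly select an outcome. The outcome tells each of them where to go next. A negotiation is *deterministic* if an agent is always sent to a single atom, and *sound* if it has no useless atoms and can always be completed. Sound deterministic negotiations are essentially the sound free-choice workflow nets [7].

The aim of the model is analysis without state explosion. The main result of [12] is that three reduction rules collapse every sound deterministic negotiation to one atom, its *summary*, in polynomially many steps. (One lemma of [12] was retracted, and a corrected proof appears in [8]. We use neither version.) However, a summary only relates the beginning of a run to its end. It does not say whether goods can be delivered before they are paid for, or whether every request is answered. Such questions depend on the order of concurrent events, and they are the subject of model checking.

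For 1-safe Petri nets, model checking is PSPACE-hard even for a fixed formula [4]. Polynomial algorithms are known for conflict-free nets [10], which have no choices. For sound deterministic negotiations and free-choice workflow nets, they have been found for particular problems:

- races, and runs that contain a bounded number of given outcomes and omit others, in the acyclic case [13];
- analyses that are insensitive to the order of concurrent events, and gen/kill analyses [14];
- reachability and coverability (see [22] and the references there).

To our knowledge, no polynomial algorithm was known for a whole temporal logic. We give such algorithms, by bounding the part of the state space that an observer needs. Let $s$ be the size of a sound deterministic negotiation, possibly cyclic.

1. An observer of $k$ *atoms* needs at most $2^k$ states, independently of $s$. An LTL formula $\varphi$ about these atoms can be checked in time $2^{O(|\varphi|)}s^{O(1)}$. This has the form of the classical bound for sequential systems [21], with the size of the negotiation in place of the size of its state space.
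2. An observer of $k$ *agents* needs $O(s^k)$ states, even up to branching bisimilarity. So every fixed next-free CTL\* formula can be checked in polynomial time, when paths range over terminating runs.
3. An observer of *all* outcomes who ignores the order of concurrent ones needs $s^{O(\log s)}$ states. For general concurrent systems, computing good partial-order reductions is hard [19].

We prove lower bounds for all three cases.

Sections 2 and 3 contain the definitions and the structure of reachable markings. Sections 4, 5 and 6 treat the three observers, and Section 7 proves the lower bounds. Section 8 transfers the algorithms to workflow nets.

## 2 Negotiations: Syntax and Semantics

We use the deterministic model of [12]. We omit its state transformers, which are left-total and so never disable an outcome.

**Definition 1.** A *deterministic negotiation* over a finite nonempty set $A$ of agents is a tuple $\mathcal N=(N,n_0,n_f,\mathcal X)$. Here $N$ is a finite set of *atoms*. Each atom $n$ has a nonempty set $P_n\subseteq A$ of *parties* and a finite nonempty set $R_n$ of *results*. A pair $(n,r)$ with $r\in R_n$ is an *outcome*. The initial atom $n_0$ and the final atom $n_f$ have all agents as parties. For $a\in P_n$ and $r\in R_n$, the value $\mathcal X(n,a,r)$ is an atom with party $a$ if $n\ne n_f$, and is $\bot$ if $n=n_f$.

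The *size* of $\mathcal N$ is $s=\sum_n|P_n||R_n|$. Its *graph* has an edge from $n$ to every atom of the form $\mathcal X(n,a,r)$.

As an example, consider a Buyer, a Seller and a Carrier. The atom $n_0$ sends Buyer and Seller to $n_1$ (bargain), and Carrier to $n_2$ (book a van). At $n_1$, the result `again` returns both parties to $n_1$. The result `cash` sends Buyer to $n_3$ (pay), the result `credit` sends Buyer to $n_f$, and both send Seller to $n_4$ (hand over). Carrier goes from $n_2$ to $n_4$. The atoms $n_3$ and $n_4$ send their parties to $n_f$.

### 2.1 Semantics

A *marking* is a map $x\colon A\to N\cup\{\bot\}$. The initial marking $x_0$ is constantly $n_0$, and the final marking $x_f$ is constantly $\bot$. A marking $x$ *enables* $n$ if $x(a)=n$ for all $a\in P_n$, and $\mathrm{En}(x)$ is the set of enabled atoms. An outcome $(n,r)$ of an enabled atom can *occur*, which moves each party $a$ to $\mathcal X(n,a,r)$. A *run* from $x$ is a sequence of outcomes that can occur one after the other. A *large step* is a run from $x_0$ to $x_f$. "Reachable" means reachable from $x_0$.

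Distinct enabled atoms have disjoint sets of parties, and an enabled atom stays enabled until it occurs. Two finite runs are *equivalent* if one is obtained from the other by swapping adjacent outcomes with disjoint sets of parties. Equivalent runs lead to the same marking.

Let $S\subseteq N$. An *$S$-run* contains only outcomes of atoms of $S$. A marking is *$S$-dead* if it enables no atom of $S$. A finite $S$-run is *complete* if it ends in an $S$-dead marking. We write $T_S(x)$ for the set of markings reached from $x$ by complete $S$-runs.

**Lemma 1.** Let $\sigma$ be a run from $x$ to an $S$-dead marking. Then $\sigma$ is equivalent to a run $\sigma'\sigma''$ in which $\sigma'$ is a complete $S$-run, and the outcomes of atoms outside $S$ appear in the same order as in $\sigma$.

*Proof.* By induction on the length of $\sigma$. If $x$ is $S$-dead, take $\sigma'$ empty. Otherwise $x$ enables some $n\in S$. This atom occurs in $\sigma$, because it is not enabled at the end. No outcome before its first occurrence involves a party of $n$. Move that occurrence to the front, and apply the induction hypothesis to the rest. ∎

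### 2.2 Soundness

**Definition 2.** A negotiation is *sound* if every atom is enabled at some reachable marking, and $x_f$ can be reached from every reachable marking.

The example is sound. It would be unsound if `credit` sent Seller to $n_f$, since Carrier could then wait at $n_4$ forever. As in [12], SDN stands for sound deterministic negotiation. In Sections 3 to 6 we fix an SDN $\mathcal N$.

## 3 Reachable Markings

We represent each reachable marking by an upward closed set in one fixed acyclic graph. This yields two uniqueness properties, Lemmas 4 and 5. Versions of both are known: they are the unique configurations of [14], lucency [2], and the blocking theorem [16]. We give full proofs because Section 4 needs the representation itself.

### 3.1 Default outcomes

By soundness, the graph of $\mathcal N$ has a path from every atom to $n_f$. For each $n\ne n_f$, choose an outcome that sends some party to an atom strictly closer to $n_f$. Choose any outcome for $n_f$. We call the chosen outcomes *default outcomes*, and runs consisting of them *default runs*. The *default graph* has an edge from $n$ to every atom to which the default outcome of $n$ sends a party.

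**Lemma 2.**
1. Every default run from a reachable marking is finite, and every maximal one ends in $x_f$.
2. The default graph is acyclic.

*Proof.* (1) Suppose a default run is infinite. Among the atoms that occur infinitely often, let $n$ be closest to $n_f$. Then $n\ne n_f$, and $n$ sends a party to a closer atom $n'$. That party must pass through $n'$ before $n$ can occur again. So $n'$ occurs infinitely often, a contradiction. A maximal default run therefore ends in a marking that enables nothing. By soundness, this marking is $x_f$.

(2) Suppose there is a cycle, and take a reachable marking that enables one of its atoms. Default outcomes preserve the property that some agent is at an atom of the cycle. But $x_f$ does not have this property, contradicting (1). ∎

### 3.2 Futures

For $S\subseteq N$, let ${\uparrow}S$ be the set of atoms reachable from $S$ in the default graph, including $S$ itself. An element of $S$ is *minimal* if it has no predecessor in $S$ in this graph.

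**Definition 3.** The *future* of a marking $x$ is $F(x)={\uparrow}\{x(a)\mid a\in A,\ x(a)\neq\bot\}$.

In the example, let `cash` be the default result of $n_1$. If Buyer is at $n_3$, Seller at $n_4$ and Carrier at $n_2$, then the future is $\{n_2,n_3,n_4,n_f\}$. Its minimal elements are $n_2$ and $n_3$, which are exactly the enabled atoms.

**Lemma 3.** Let $x$ be reachable.
1. If a default run $\rho$ leads from $x$ to $y$, then no atom occurs twice in $\rho$, and $F(x)$ is the disjoint union of $F(y)$ and the set of atoms of $\rho$.
2. $\mathrm{En}(x)$ is the set of minimal elements of $F(x)$. In particular, $F(x)={\uparrow}\mathrm{En}(x)$.
3. Distinct reachable markings have distinct futures.

*Proof.* The marking $x_f$ is the only reachable one with empty future, and the claims are trivial for it. Otherwise, consider a maximal default run from $x$. Each agent $a$ follows a path $\pi_a$ of the default graph from $x(a)$ to $n_f$. So every atom that occurs lies in $F(x)$, and it occurs only once by acyclicity. Conversely, the set of atoms that occur contains every $x(a)$ and is closed under successors, because the run ends in $x_f$. Hence this set is $F(x)$. Applying this to a maximal extension of $\rho$, and to its suffix from $y$, gives (1).

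It also follows that the atoms of $F(x)$ with party $a$ are exactly those of $\pi_a$. So $x(a)$ is the first of them in the default graph, which proves (3).

For (2), let $n\in F(x)$. If $n$ is not enabled, then $x(a)\ne n$ for some party $a$, and $n$ has a predecessor on $\pi_a$. Now let $n$ be enabled, and suppose some $n'\in F(x)$ sends an agent $a$ to $n$ by default. Then $n'$ lies on $\pi_a$, which starts at $n$. This closes a cycle, which is impossible. ∎

**Lemma 4.** For any two distinct reachable markings, there is an atom that is enabled at one of them and at which no agent is located in the other.

*Proof.* By Lemma 3(3), we can name the markings $x,y$ so that $F(x)\not\subseteq F(y)$. Since $F(x)={\uparrow}\mathrm{En}(x)$ and $F(y)$ is upward closed, some $n\in\mathrm{En}(x)$ is not in $F(y)$. ∎

### 3.3 Exits

For $D\subseteq A$, let $N_D=\{n\in N\mid P_n\subseteq D\}$. The $N_D$-runs are those that the agents of $D$ can perform on their own.

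**Lemma 5.** Two reachable markings that agree outside $D$ and enable the same atoms of $N_D$ are equal.

*Proof.* Otherwise take the atom $n$ given by Lemma 4. The markings differ on every party of $n$, so $n\in N_D$. But only one of them enables $n$. ∎

In particular, for reachable $x$ there is exactly one reachable $N_D$-dead marking that agrees with $x$ outside $D$. It exists because default $N_D$-runs are finite. We denote it by $\mathrm{exit}_D(x)$. Every complete $N_D$-run from $x$ leads to it.

If $x$ enables an atom $m$, then the $N_{P_m}$-runs from $x$ do not depend on $x$, since all agents of $P_m$ are at $m$. These are the runs of the subnegotiation of $m$ in [14]. We fix one complete default $N_{P_m}$-run $\rho_m$, and write $C(m)$ for its set of atoms. Clearly $m\in C(m)\subseteq{\uparrow}m$.

We can also compute, in polynomial time, a reachable marking $x_m$ that enables $m$. Follow a path from $n_0$ to $m$ in the graph of $\mathcal N$. For each edge $(n,n')$, let an outcome of $n$ occur that sends a party to $n'$. Then let default outcomes occur until $n'$ is enabled. This happens within $|N|$ steps by Lemmas 2 and 3(1).

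## 4 Observing Atoms

Fix a set $V\subseteq N$ of *observed* atoms, and let $H=N\setminus V$ be the set of *hidden* atoms. The *projection* of a run is its subsequence of observed outcomes. Put

$$W(x)=\mathrm{En}(x)\cap V,\qquad K=|\{W(x)\mid x\text{ reachable}\}|.$$

Always $K\le2^{|V|}$. If at most $w$ observed atoms are ever enabled together, then also $K\le(|V|+1)^w$. We show that the cost of the analysis is polynomial in $s$ and $K$. So concurrency among hidden atoms causes no explosion.

### 4.1 Summary automata

**Definition 4.** The *summary automaton* $\mathcal S_V$ reads observed outcomes. Its initial states are the markings of $T_H(x_0)$. If an observed outcome $o$ leads from a state $x$ to a marking $x'$, then every $y\in T_H(x')$ is a state, and there is a transition $x\xrightarrow{o}y$. The final state is $x_f$.

In the example with $V=\{n_3,n_4\}$ there are four states, one for each subset of $V$. The initial states enable $\{n_3,n_4\}$ and $\{n_4\}$, according to the hidden choice between `cash` and `credit`.

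**Lemma 6.** $\mathcal S_V$ has at most $K$ states. The finite and infinite words that label paths from its initial states are exactly the projections of the runs from $x_0$. The finite words that it accepts are exactly the projections of the large steps.

*Proof.* A state $x$ satisfies $\mathrm{En}(x)=W(x)$. By Lemma 5 with $D=A$, it is determined by $W(x)$.

By construction, every path yields a run with the same projection, and an accepting path yields a large step. Conversely, take a finite run from $x_0$ and extend it by hidden default outcomes to an $H$-dead marking. By Lemma 1 we can move a complete $H$-run to the front without changing the projection. The next outcome, if there is one, is observed. Repeating this gives a path with the required label, and the path ends in $x_f$ if the run does. For infinite projections, apply König's lemma to the paths for their prefixes. ∎

The difficulty is to compute $T_H(x)$. Hidden runs can visit exponentially many markings, and they cannot be replaced by default runs, because their choices matter.

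### 4.2 Tables and sweeps

**Definition 5.** The *table* $\mathrm{Tab}(m)$ of a hidden atom $m$ is the set of restrictions to $P_m$ of the markings of $T_{N_{P_m}\cap H}(x_m)$. For $t\in \mathrm{Tab}(m)$, let $y[t]$ be the marking that agrees with $t$ on $P_m$ and with $y$ elsewhere.

If $y$ enables $m$, then $T_{N_{P_m}\cap H}(y)=\{y[t]\mid t\in\mathrm{Tab}(m)\}$. By Lemma 5, a marking of this set is determined by the observed atoms it enables. So $|\mathrm{Tab}(m)|\le K$.

Call $U\subseteq N$ *closed* if $m\in U$ implies $N_{P_m}\subseteq U$. The following procedure treats all choices at once, guided by a single default run.

**Procedure** $\mathrm{Sweep}(x,U)$

**Input:** a reachable marking $x$, a closed set $U$, and the tables of the atoms of $U\cap H$.

1. $z\leftarrow x$; $Y\leftarrow\{x\}$
2. **while** $z$ enables an atom of $U$ **do**
3. &emsp; choose such an atom $m$
4. &emsp; $z\leftarrow$ the marking reached from $z$ by $\rho_m$
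5. &emsp; **if** $m$ is hidden **then** replace each $y\in Y$ that enables $m$ by all $y[t]$ with $t\in\mathrm{Tab}(m)$
6. **return** $Y$

The marking $z$ passes through observed atoms, whereas the markings of $Y$ stop in front of them. The key point is that this is the only way in which they differ from $z$.

**Lemma 7.** Whenever line 2 is reached, every $y\in Y$ is reachable and satisfies

$$F(y)=F(z)\cup{\uparrow}W(y).\tag{$*$}$$

In particular, $|Y|\le K$.

*Proof.* Reachability is clear, and $(*)$ holds initially. Consider an iteration that chooses $m$ and changes $z$ to $z'$. By Lemma 3(1), $F(z')=F(z)\setminus C(m)$. Let $y$ satisfy $(*)$ before the iteration. There are two cases.

*(a) The marking $y$ is not replaced.* We claim that $m\in{\uparrow}W(y)$. If $y$ enables $m$, then $m$ is observed, and so $m\in W(y)$. Otherwise $m$ belongs to $F(y)$ but is not minimal in it. Since $m$ is minimal in $F(z)$, it has a predecessor in ${\uparrow}W(y)$. This proves the claim. It follows that $C(m)\subseteq{\uparrow}W(y)$, and so $(*)$ holds for $y$ and $z'$.

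*(b) The marking $y$ is replaced.* Let $y'=y[t]$ and $D=P_m$. The markings $y$ and $y'$ agree outside $D$, so they have the same exit $u=\mathrm{exit}_D(y)=\mathrm{exit}_D(y')$. The run $\rho_m$ leads from $y$ to $u$. Let $\rho$ be a default $N_D$-run from $y'$ to $u$, and let $C'$ be its set of atoms. Applying Lemma 3(1) to both runs gives

$$F(y')=(F(y)\setminus C(m))\cup C'=F(z')\cup({\uparrow}W(y)\setminus C(m))\cup C'.$$

Each atom of $\rho$ is enabled at $y'$ or is a successor of an earlier atom of $\rho$. The atoms of $N_D$ enabled at $y'$ are observed, by the definition of the table. So $C'\subseteq{\uparrow}W(y')$. Moreover $W(y)\subseteq W(y')$, because a hidden run leads from $y$ to $y'$. Hence

$$F(z')\subseteq F(y')\subseteq F(z')\cup{\uparrow}W(y').$$

Since ${\uparrow}W(y')\subseteq F(y')$, equation $(*)$ holds for $y'$ and $z'$.

Finally, by $(*)$ and Lemma 3(3), a marking $y\in Y$ is determined by $W(y)$. ∎

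**Lemma 8.** $\mathrm{Sweep}(x,U)$ returns $T_{U\cap H}(x)$ in time $K^2s^{O(1)}$.

*Proof.* Each iteration shrinks $F(z)$, so there are at most $|N|$ iterations. Each generates at most $K^2$ markings, whose duplicates can be removed with a trie. This gives the time bound.

Since $U$ is closed, every marking of $Y$ is reached from $x$ by a $(U\cap H)$-run. Suppose a returned marking $y$ enables a hidden atom $n$. Then $n$ is minimal in $F(y)$ and is not in $W(y)$, so it is not in ${\uparrow}W(y)$. By $(*)$, it is a minimal element of $F(z)$, and so $z$ enables it. Since the loop has terminated, $n\notin U$. Thus every returned marking belongs to $T_{U\cap H}(x)$.

Conversely, let $y^*\in T_{U\cap H}(x)$. We claim that at all times some $y\in Y$ satisfies $y^*\in T_{U\cap H}(y)$. This holds initially. When such a $y$ is replaced, apply Lemma 1 with $S=N_{P_m}\cap H\subseteq U\cap H$ to a $(U\cap H)$-run from $y$ to $y^*$. It shows that one of the markings $y[t]$ inherits the property. At the end $y$ is $(U\cap H)$-dead, and so $y=y^*$. ∎

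### 4.3 The construction procedure

**Lemma 9.** All tables can be computed in time $K^2s^{O(1)}$.

*Proof.* We treat the hidden atoms $m$ by increasing number of parties. Let $D=P_m$ and $U=\{n\mid P_n\subsetneq D\}$. This set is closed, and the tables of $U\cap H$ are already known.

Call a marking *full* if it enables a hidden atom whose set of parties is $D$. That atom is then the only enabled atom of $N_D$. So every complete $(N_D\cap H)$-run from $x_m$ splits into segments, each consisting of an outcome of such an atom followed by a complete $(U\cap H)$-run. All segments but the last end in a full marking, and the last does not.

We therefore perform a graph search from $x_m$. For each full marking found, and each outcome of the atom of $N_D$ it enables, we let the outcome occur and call Sweep with $U$. The non-full markings returned by these calls form $T_{N_D\cap H}(x_m)$. Agents outside $D$ never move, so at most $|N|$ full markings are found and at most $s$ calls are made. ∎

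**Theorem 1.** For every SDN and every set $V$ of atoms, the summary automaton $\mathcal S_V$ has at most $K\le2^{|V|}$ states and can be constructed in time $K^3s^{O(1)}$.

*Proof.* Compute the tables, and then explore $\mathcal S_V$ using $T_H(x)=\mathrm{Sweep}(x,N)$. By Lemma 6, at most $Ks+1$ calls are needed. ∎

### 4.4 Linear-time properties

By soundness, a maximal run from $x_0$ is either a large step or infinite. Its *observation* is its projection, if that is infinite. Otherwise it is the projection followed by $\mathtt{end}^\omega$ for a large step, and by $\mathtt{div}^\omega$ for an infinite run.

We interpret LTL formulas over observations. The atomic propositions are $\mathtt{end}$, $\mathtt{div}$, outcomes, and atoms, where an atom stands for any of its outcomes. The set $V$ consists of the atoms that the formula mentions. The next operator is allowed, and refers to the next observed outcome.

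**Theorem 2.** A Büchi automaton with $O(Ks)$ states that accepts the observations of all maximal runs can be constructed in time $K^3s^{O(1)}$. Whether all these observations satisfy an LTL formula $\varphi$ can be decided in time $2^{O(|\varphi|)}s^{O(1)}$.

*Proof.* Take $\mathcal S_V$, make all states accepting, and add an $\mathtt{end}$-loop at $x_f$. By Lemma 6, this covers all observations except those ending in $\mathtt{div}^\omega$.

An infinite run with finite projection contains some hidden atom $d$ infinitely often. For each hidden $d$, construct $\mathcal S_{V\cup\{d\}}$, whose parameter is at most $2K$. By Lemma 6, the word $v\,\mathtt{div}^\omega$ is an observation iff, for some $d$, this automaton has a path from an initial state with the following two properties:

- its label becomes $v$ when the outcomes of $d$ are erased;
- it ends on a cycle labelled by outcomes of $d$.

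So we add these automata, with non-accepting states and with the outcomes of $d$ read as the empty word. From every state on such a cycle we add a $\mathtt{div}$-transition to an accepting sink with a $\mathtt{div}$-loop.

For the second claim, note that $K\le 2^{|\varphi|}$. Intersect the result with a Büchi automaton of size $2^{O(|\varphi|)}$ for $\neg\varphi$ [23], and test for emptiness. ∎

## 5 Observing Agents

We now observe a nonempty set $B$ of $k$ agents, and ask for their branching behaviour. Let $D=A\setminus B$. We hide the atoms of $H=N_D$, so $V$ consists of the atoms with a party in $B$. By Section 3.3, $T_H(x)=\{\mathrm{exit}_D(x)\}$. Thus no hidden choice can influence the future of the observed agents. The following theorem is a confluence argument in the sense of [18].

**Theorem 3.** Here $\mathcal S_V$ has at most $|N|^k+1$ states and can be constructed in time $|N|^ks^{O(1)}$. If hidden outcomes are regarded as silent, then the relation between each reachable marking $x$ and $\mathrm{exit}_D(x)$ is a branching bisimulation [17] between the reachability graph and $\mathcal S_V$.

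*Proof.* By Lemma 5, states are determined by the positions of the agents of $B$. Each transition is computed by one default run. This gives the bounds. For the bisimulation, we check three cases.

- If a hidden outcome leads from $x$ to $x'$, then $x$ and $x'$ have the same exit.
- Let an observed outcome $o$ lead from $x$ to $x'$. Hidden runs do not disable $o$, so $o$ can also occur at $\mathrm{exit}_D(x)$. The resulting marking agrees with $x'$ on $B$, and hence has the same exit. So $\mathrm{exit}_D(x)\xrightarrow{o}\mathrm{exit}_D(x')$.
- Let $\mathrm{exit}_D(x)\xrightarrow{o}y$. A hidden run leads from $x$ to $\mathrm{exit}_D(x)$ through markings that all have this exit. Then $o$ leads to a marking with exit $y$.

The first two cases also show, by induction on runs, that the exit of every reachable marking is a state of $\mathcal S_V$. ∎

We consider CTL\* without the next operator. The atomic propositions have the form $a@n$, meaning that agent $a$ is at $n\in N\cup\{\bot\}$. Path quantifiers range over the runs that reach $x_f$, with $x_f$ repeated forever. This is the view of fairness that underlies soundness: a loop that can be left is eventually left.

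**Theorem 4.** Whether an SDN satisfies a next-free CTL\* formula $\varphi$ that mentions $k$ agents can be decided in time $2^{O(|\varphi|)}\,|N|^k\,s^{O(1)}$. In particular, the problem is polynomial for every fixed formula.

*Proof.* We may assume $k\ge1$. Let $B$ be the set of agents mentioned. A marking and its exit satisfy the same propositions. Given a run from $x$ to $x_f$, apply $\mathrm{exit}_D$ to its markings and delete the hidden steps. By the proof of Theorem 3, this gives a path of $\mathcal S_V$ from $\mathrm{exit}_D(x)$ to $x_f$, and every such path arises in this way.

Next-free path formulas are invariant under repetition of states. So, by induction, $x$ and the state $\mathrm{exit}_D(x)$ satisfy the same state formulas. Now add a loop at $x_f$, restrict each path quantifier to paths that reach $x_f$, and apply the CTL\* algorithm of [9] to $\mathcal S_V$. It is exponential in the formula and polynomial in the graph. ∎

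## 6 Observing All Outcomes

If nothing is hidden, we can still discard redundant interleavings, as partial-order methods do.

**Definition 6.** A *reduction* of $\mathcal N$ is a subgraph of its reachability graph such that every large step is equivalent to the label of a path from $x_0$ to $x_f$ in the subgraph.

The full graph can have about $|N|^{|A|}$ vertices. We show that the exponent can always be made logarithmic in $|A|$. The idea of finishing light parts first comes from the simulation of decision-DNNF circuits by branching programs in [3]. Lemma 5 makes it work in the presence of synchronization and cycles.

**Theorem 5.** Every SDN has a reduction with at most $(s+1)^{2+2\log_2|A|}$ vertices. It can be constructed in time polynomial in this bound.

*Proof.* For reachable $x$ and nonempty $D\subseteq A$, we define a subgraph $G(x,D)$ by recursion on $|D|$. It will contain a path equivalent to each complete $N_D$-run from $x$.

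Call $n\in N_D$ *light* if $|P_n|\le|D|/2$, and *heavy* otherwise. Two heavy atoms share a party, so at most one is enabled at a time. Starting with $x$, we generate *checkpoints*. Each checkpoint $y$ is treated once, as follows.

- **(i)** If $y$ enables a light atom, choose one, say $m$. Add $G(y,P_m)$, and make $\mathrm{exit}_{P_m}(y)$ a checkpoint.
- **(ii)** Otherwise, if $y$ enables a heavy atom, add the steps for all its outcomes, and make their targets checkpoints.
- **(iii)** Otherwise $y$ is $N_D$-dead, and nothing is added.

We show that every complete $N_D$-run $\sigma$ from a checkpoint $y$ is represented, by induction on its length. In case (i), Lemma 1 moves a nonempty complete $N_{P_m}$-run to the front of $\sigma$. This run is represented in $G(y,P_m)$ and ends in the next checkpoint. In case (ii), the first outcome of $\sigma$ belongs to the heavy atom. In case (iii), $\sigma$ is empty. Hence $G(x_0,A)$ is a reduction.

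It remains to count. All checkpoints agree with $x$ outside $D$. By Lemma 5, a checkpoint of type (ii) is determined by its heavy atom. So rule (ii) produces at most $s$ targets. From $x$ and from each target, rule (i) produces a single chain of checkpoints. The future shrinks along this chain, because a nonempty default run joins consecutive members. So there are at most $(s+1)(|N|+1)\le(s+1)^2$ checkpoints.

Each checkpoint contributes either itself or a graph for at most $|D|/2$ agents. The recursion has at most $1+\log_2|A|$ levels, which gives both bounds. ∎

## 7 Lower Bounds

The bound $2^{|V|}$ of Theorem 1 is attained. Let $k$ agents each pass through an observed atom of their own. The projections are the permutations of $k$ letters, and an automaton for them needs a different state for each set of letters already read. We now turn to Theorems 4 and 5.

### 7.1 Branching-time properties

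**Theorem 6.** Model checking SDNs against next-free CTL formulas is W[1]-hard, when the parameter is the length of the formula.

*Proof.* We reduce from Multicoloured Clique, which is W[1]-hard [15]. An instance has $k\ge2$ classes of vertices, each numbered $1,\dots,m$. For every two-element set $e$ of classes, it has a nonempty set $E_e$ of edges, written as maps $u\colon e\to\{1,\dots,m\}$. The question is whether one can select a vertex from each class so that any two selected vertices are adjacent.

The agents are $g_i$ for each class $i$, $l_e$ for each pair $e$, and $h_{e,i,p}$ for $i\in e$ and $1\le p\le m$. The atoms other than $n_f$ are the following.

- $n_0$ sends $g_i$ to $c_{i,1}$, and sends $l_e$ and all $h_{e,i,p}$ to $\mathit{pick}_e$.
- $\mathit{pick}_e$ has these parties, and one result for each $u\in E_e$. This result sends $l_e$ and the two agents $h_{e,i,u(i)}$ to $\mathit{hold}_{e,u}$. It sends every other $h_{e,i,p}$ to $c_{i,p}$.
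- $\mathit{hold}_{e,u}$ has these three parties. It sends $l_e$ to $n_f$, and $h_{e,i,u(i)}$ to $c_{i,u(i)}$.
- $c_{i,p}$ has as parties $g_i$ and all $h_{e,i,q}$ with $q\le p$. Its result `next` sends them all to $c_{i,p+1}$, where $c_{i,m+1}=n_f$. Its result `back` sends $g_i$ to $v_i$, and each party $h_{e,i,q}$ to $c_{i,q}$.
- $v_i$ has the single party $g_i$, and sends it to $c_{i,1}$.

Say that $g_i$ has *level* $p$ when it is at $c_{i,p}$, and level 1 when it is at $v_i$. The following invariant holds between the occurrences of $n_0$ and $n_f$. If $q$ is below the level of $g_i$, then $h_{e,i,q}$ is at the same atom as $g_i$. Otherwise it is at $c_{i,q}$, or together with $l_e$ at a *pick* or *hold* atom.

So every run can be completed: let the remaining *pick* and *hold* atoms and enabled atoms $v_i$ occur, and then always choose `next`. Every atom can clearly be enabled. Hence the negotiation is an SDN.

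Let $\eta_e$ say that $l_e$ is at none of $n_0$, $\mathit{pick}_e$, $n_f$, $\bot$. Equivalently, $l_e$ is at a *hold* atom. Put

$$\varphi=\mathsf{EF}\bigwedge_e\Big(\eta_e\wedge\bigwedge_{i\in e}\neg\,\mathsf E[\eta_e\ \mathsf U\ g_i@v_i]\Big).$$

This formula has $O(k^2)$ symbols.

Consider a reachable marking in which every $l_e$ is at some $\mathit{hold}_{e,u_e}$, and let $i\in e$. By the invariant, the level of $g_i$ is at most $u_e(i)$. If $g_i$ is at $c_{i,u_e(i)}$, it cannot move while $\eta_e$ holds, so the until formula is false. If $g_i$ is at $v_i$, the until formula is true. If $g_i$ is at $c_{i,p}$ with $p<u_e(i)$, it is true as well: let all other *hold* atoms occur, and then choose `back`.

Thus $\varphi$ holds iff some such marking has $g_i$ at $c_{i,u_e(i)}$ for all $e$ and all $i\in e$. In that case the edges $u_e$ agree on every class and form a clique. Conversely, given a clique, we reach such a marking by picking its edges and advancing each $g_i$ with `next`. ∎

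### 7.2 Reductions

The next bound holds for arbitrary nondeterministic automata, and in particular for reductions. The proof follows the pebbling argument for thrifty branching programs [5].

**Theorem 7.** For all $h,m\ge1$ there is an acyclic SDN with $2^h$ agents and size at most $(h+2)2^hm^3$ with the following property. Every finite automaton that accepts only large steps, and at least one from each equivalence class, has at least $m^{h+1}$ states.

*Proof.* The agents are the leaves of a complete binary tree of height $h$. The root is the atom $n_0$. Every other node $v$ gives $m$ atoms $(v,1),\dots,(v,m)$. The parties of an atom are the leaves below its node.

An atom of an inner node with children $v',v''$ has results $(i,j)\in\{1,\dots,m\}^2$. Such a result sends the leaves below $v'$ to $(v',i)$, and those below $v''$ to $(v'',j)$. An atom of a leaf sends its agent to $n_f$. This is an SDN. The equivalence classes of its large steps correspond to the labellings of the non-root nodes by numbers in $\{1,\dots,m\}$.

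Consider a large step just before the first occurrence of an atom of a leaf. This atom is enabled. Each of the $h$ subtrees branching off the path from the root to that leaf also has an enabled atom. So the marking fixes the labels of at least $h+1$ nodes.

Now take an automaton as in the statement. For each labelling, choose an accepting path for a corresponding large step, and assign to the labelling the state at the moment just described. A state determines the marking at which it is visited on accepting paths. Indeed, fix a word accepted from the state; each agent must be at its first atom in that word. So each state is assigned to at most a fraction $m^{-(h+1)}$ of the labellings. ∎

For $m=2^h$, the size is $s=2^{O(h)}$ and the bound is $2^{h(h+1)}$. Together with Theorem 5, this shows that the worst-case size of an optimal reduction is $s^{\Theta(\log s)}$.

## 8 Free-Choice Workflow Nets

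A Petri net is *free-choice* if transitions with a common input place have the same input places. A *cluster* consists of a maximal set of transitions with the same input places, together with those places. We use two known facts.

- A workflow net is sound iff it is live and bounded after adding a transition from its sink place to its source place [1].
- A live and bounded free-choice net is covered by S-components [6], and such a cover can be computed in polynomial time [20]. An S-component is a strongly connected subnet that contains all transitions adjacent to its places, and exactly one input and one output place of each of these transitions.

**Corollary 1.** Theorems 1, 2 and 4 hold for sound free-choice workflow nets, with clusters in place of atoms, transitions in place of outcomes, and the propositions "place $p$ is marked" in place of $a@n$. In Theorem 4, $k$ is then the number of places mentioned. Every such net of size $s$ has a reduction with $s^{O(\log s)}$ vertices.

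*Proof.* We use the correspondence between nets and negotiations studied in [7]. Add the extra transition, and take a cover with at most one S-component per place. By liveness, each component is initially marked. So it contains the source, the extra transition and the sink, and it always carries exactly one token.

Let the components be the agents, and the clusters the atoms. The parties of a cluster are the components that meet it, each in exactly one place. Its results are its transitions. A transition sends each party to the cluster of its output place in that component. The clusters of the source and the sink are $n_0$ and $n_f$, and the extra transition sends all agents to $\bot$.

Since every place is covered, an atom is enabled iff all places of its cluster are marked. So the reachability graph of this negotiation is that of the workflow net, followed by one final step. In particular, the negotiation is an SDN of polynomial size. A place is marked iff a fixed component containing it is at its cluster. Finally, transitions with disjoint sets of parties touch disjoint sets of places, so equivalent runs of the negotiation are equivalent in the net. ∎

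## 9 Conclusions

Soundness and determinism make more than the final effect of a negotiation tractable. Every fixed linear-time property of its atoms, and every fixed next-free branching-time property of its agents over terminating runs, can be checked in polynomial time. The reason is that a reachable marking is determined by the places where progress has been withheld. The cost of the analysis therefore depends on how much concurrency is observed, and only polynomially on the rest.

We leave three questions open. First, Theorem 2 observes outcomes, and we do not know whether its bound also holds for next-free LTL formulas about the positions of agents. Second, Theorem 4 does not cover path quantifiers that range over diverging runs as well. Third, our proofs use a final atom shared by all agents, and so they do not apply to all live and bounded free-choice nets.

## References

1. W. van der Aalst. Verification of workflow nets. *ICATPN*, 1997.
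2. W. van der Aalst. Free-choice nets with home clusters are lucent. *Fundamenta Informaticae* 181, 2021.
3. P. Beame, J. Li, S. Roy, D. Suciu. Lower bounds for exact model counting and applications in probabilistic databases. *UAI*, 2013.
4. A. Cheng, J. Esparza, J. Palsberg. Complexity results for 1-safe nets. *Theoretical Computer Science* 147, 1995.
5. S. Cook, P. McKenzie, D. Wehr, M. Braverman, R. Santhanam. Pebbles and branching programs for tree evaluation. *ACM Transactions on Computation Theory* 3, 2012.
6. J. Desel, J. Esparza. *Free Choice Petri Nets*. Cambridge University Press, 1995.
7. J. Desel, J. Esparza. Negotiations and Petri nets. *Transactions on Petri Nets and Other Models of Concurrency* XI, 2016.
8. J. Desel, J. Esparza, P. Hoffmann. Negotiation as concurrency primitive. *Acta Informatica* 56, 2019. arXiv:1612.07912.
9. E. A. Emerson, C.-L. Lei. Modalities for model checking: branching time logic strikes back. *Science of Computer Programming* 8, 1987.
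10. J. Esparza. Model checking using net unfoldings. *Science of Computer Programming* 23, 1994.
11. J. Esparza, J. Desel. On negotiation as concurrency primitive. *CONCUR*, 2013.
12. J. Esparza, J. Desel. On negotiation as concurrency primitive II: deterministic cyclic negotiations. *FoSSaCS*, 2014. arXiv:1403.4958.
13. J. Esparza, D. Kuperberg, A. Muscholl, I. Walukiewicz. Soundness in negotiations. *Logical Methods in Computer Science* 14, 2018. arXiv:1703.05137.
14. J. Esparza, A. Muscholl, I. Walukiewicz. Static analysis of deterministic negotiations. *LICS*, 2017.
15. M. Fellows, D. Hermelin, F. Rosamond, S. Vialette. On the parameterized complexity of multiple-interval graph problems. *Theoretical Computer Science* 410, 2009.
16. B. Gaujal, S. Haar, J. Mairesse. Blocking a transition in a free choice net and what it tells about its throughput. *Journal of Computer and System Sciences* 66, 2003.
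17. R. van Glabbeek, W. P. Weijland. Branching time and abstraction in bisimulation semantics. *Journal of the ACM* 43, 1996.
18. J. F. Groote, M. Sellink. Confluence for process verification. *Theoretical Computer Science* 170, 1996.
19. F. Herbreteau, S. Larroze-Jardiné, I. Walukiewicz. Partial-order reduction is hard. *CONCUR*, 2025.
20. P. Kemper, F. Bause. An efficient polynomial-time algorithm to decide liveness and boundedness of free-choice nets. *ICATPN*, 1992.
21. O. Lichtenstein, A. Pnueli. Checking that finite state concurrent programs satisfy their linear specification. *POPL*, 1985.
22. T. Prinz, C. Schwanen, W. van der Aalst. Deciding reachability and the covering problem with diagnostics for sound acyclic free-choice workflow nets. arXiv:2602.02447, 2026.
23. M. Vardi, P. Wolper. An automata-theoretic approach to automatic program verification. *LICS*, 1986.
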